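\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hs}{\R^{n+1}_+}
\newcommand{\cHs}{\smash{\overline{\R}}^{n+1}_+}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gp}{\Gamma_\shortparallel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\supp}{supp}
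\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{Gauge-covariant traces through an isometric embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The trace and extension theorem of Van Schaftingen and Winter for gauge-covariant Sobolev spaces is obtained by conjugating the classical theorem with a single matrix-valued function. This function embeds the bundle isometrically in a flat one, and its covariant derivative is controlled by the square root of the curvature bound. The argument also covers weighted spaces and compact manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Given a finite-dimensional Euclidean space \(F\) and a \emph{connection form} \(\Gamma\colon\cHs\to\Lin(\R^{n+1},\mathfrak o(F))\) on the half-space \(\cHs=\R^n\times[0,+\infty)\), the \emph{gauge-covariant Sobolev space} \(W^{1,p}_\Gamma(\Hs,F)\) consists of the weakly differentiable maps \(U\) such that \(U\) and \(\D_\Gamma U=\D U+\Gamma U\) belong to \(L^p\). When \(\Gamma=0\) and \(1<p<+\infty\), Gagliardo \cite{Gagliardo} proved that the boundary values of these maps form the space \(W^{1-1/p,p}(\R^n,F)\).

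For connections with bounded curvature, the boundary values were identified by Nguyen and Van Schaftingen \cite{NVS} in the magnetic case \(F\cong\mathbb C\), and by Van Schaftingen and Winter \cite{VSW} in general. We give a short proof of the latter result.

\begin{theorem}[{\cite[Thm.\ 1.1]{VSW}}]\label{thm:main}
For \(n\ge1\) and \(1<p<+\infty\) there is a constant \(C=C(n,p)\) with the following properties, whenever \(\Gamma\in C^1(\cHs,\Lin(\R^{n+1},\mathfrak o(F)))\) and \(\norm{\K_\Gamma}_\infty\le\beta\).
\begin{enumerate}[(i)]
\item If \(U\in C^1_c(\cHs,F)\) and \(u=U(\cdot,0)\), then
\begin{equation}\label{eq:trace}
\abs{u}_{W^{1-1/p,p}_{\Gp}}+\beta^{\frac{p-1}{2p}}\norm{u}_{L^p}
\le C\bigl(\norm{\D_\Gamma U}_{L^p}+\beta^{\frac12}\norm{U}_{L^p}\bigr).
\end{equation}
\item There is a linear map \(u\mapsto U\) from \(C^1_c(\R^n,F)\) to \(C^1_c(\cHs,F)\) such that \(U(\cdot,0)=u\) and
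\begin{equation}\label{eq:ext}
\norm{\D_\Gamma U}_{L^p}+\beta^{\frac12}\norm{U}_{L^p}
\le C\bigl(\abs{u}_{W^{1-1/p,p}_{\Gp}}+\beta^{\frac{p-1}{2p}}\norm{u}_{L^p}\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

In this statement \(\K_\Gamma\) is the \emph{curvature},
\[
\K_\Gamma[h,h']=\partial_h\Gamma[h']-\partial_{h'}\Gamma[h]+\Gamma[h]\Gamma[h']-\Gamma[h']\Gamma[h],
\]
and the assumption means that \(\abs{\K_\Gamma(z)[h,h']}\le\beta\abs h\abs{h'}\) in the operator norm. We identify \(\R^n\) with \(\R^n\times\{0\}\), write \(\Gp\) for the restriction of \(\Gamma\) to this hyperplane, and write \(R(x,y)\in O(F)\) for the parallel transport from \(y\) to \(x\) along a segment. The space \(W^{s,p}_{\Gp}(\R^n,F)\) consists of those \(u\in L^p(\R^n,F)\) for which
\begin{equation}\label{eq:seminorm}
\abs{u}_{W^{s,p}_{\Gp}}^p=\iint_{\R^n\times\R^n}\frac{\abs{u(x)-R(x,y)u(y)}^p}{\abs{x-y}^{n+sp}}\dd x\dd y<+\infty.
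\end{equation}

The proofs in \cite{NVS,VSW} rebuild each half of Gagliardo's argument in covariant form. In \cite{VSW}, the trace estimate uses a bound on the holonomy of triangles in the spirit of \cite{CVS}, while the extension estimate requires differentiating averages twisted by parallel transport.

We deduce Theorem~\ref{thm:main} from the case \(\Gamma=0\) instead. This would be easy if a change of gauge made \(\Gamma\) bounded, but Stokes' formula excludes this already for a non-zero constant magnetic field. The obstruction disappears when the fibre is enlarged. With \(E=F^{2^{n+1}}\), we construct a map \(\Psi\colon\cHs\to\Lin(E,F)\) such that
\[
\Psi\Psi^*=\id_F\qquad\text{and}\qquad\abs{\D\Psi+\Gamma\Psi}\le C\beta^{1/2}.
\]
By the product rule, multiplication by \(\Psi^*\) sends the gauge-covariant spaces into the classical ones, and multiplication by \(\Psi\) sends the classical spaces back, in the interior as well as on the boundary. If \(\Tr_0\) and \(\Ext_0\) are the classical trace and extension operators, we can therefore take
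\begin{equation}\label{eq:formulas}
\Tr U=\Psi\Tr_0(\Psi^*U)\qquad\text{and}\qquad\Ext u=\Psi\Ext_0(\Psi^*u).
\end{equation}
Both halves of the theorem thus come from the same pointwise comparison, and no fractional norm has to be cut into pieces and reassembled. The formulas \eqref{eq:formulas} also characterise the traces without the approximation arguments of \cite[\S5]{VSW}.

\begin{theorem}[{\cite[Thm.\ 1.2]{VSW}}]\label{thm:spaces}
Let \(n\), \(p\), \(\Gamma\) and \(\beta>0\) be as in Theorem~\ref{thm:main}. The map \(U\mapsto U(\cdot,0)\) on \(C^1_c(\cHs,F)\) has exactly one continuous linear extension
\[
\Tr\colon W^{1,p}_\Gamma(\Hs,F)\to W^{1-1/p,p}_{\Gp}(\R^n,F),
\]
and \(\Tr\) has a continuous linear right inverse \(\Ext\). Moreover, \eqref{eq:trace} holds when \(u=\Tr U\), and \eqref{eq:ext} holds when \(U=\Ext u\).
\end{theorem}

The same proof gives the weighted version \cite[Thm.\ 5.3]{VSW}, and it is adapted to compact manifolds in Section~\ref{sec:manifold}.

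The ingredients of \(\Psi\) are known. Lemma~\ref{lem:radial} is the usual bound in the radial gauge, see Uhlenbeck \cite[\S2]{Uhlenbeck}; a more general differentiation formula underlies \cite{CVS,VSW}. Quadratic partitions of unity multiplied by radial gauges appear in the magnetic Gabor frames of Cornean, Helffer and Purice \cite{CHP}. Embedding a bundle in a trivial one by colouring a cover is a classical device, which Engel \cite[Prop.\ 3.17]{Engel} applied to bundles of bounded geometry; see also \cite[Def.\ 3.7]{KN}. For such bundles, Gro\ss e and Schneider \cite[Thm.\ 47]{GS} reduced the trace theorem to the Euclidean one chart by chart. Bounded geometry requires bounds on all the derivatives of the curvature, and the trace spaces of \cite{GS} are defined by trivialisations and interpolation. Our contribution is the observation that one embedding, built at the scale \(\beta^{-1/2}\) from the bound on the curvature alone, transfers the intrinsic seminorm \eqref{eq:seminorm} with the right powers of \(\beta\).

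\section{Connection forms, transport and the embedding}\label{sec:embedding}

In this section \(\Omega\subset\R^{n+1}\) is the closed half-space or a closed cube, and \(\Gamma\) is a \(C^1\) connection form on \(\Omega\) with \(\norm{\K_\Gamma}_\infty\le\beta\). Linear maps between fibres carry the operator norm, and we also write \(\D_\Gamma\Psi=\D\Psi+\Gamma\Psi\) when \(\Psi\) takes its values in \(\Lin(E,F)\).

\subsection{Parallel transport}
Given a path \(\gamma\in C^1([0,1],\Omega)\), let \(A=\Gamma(\gamma)[\dot\gamma]\). The parallel transport along \(\gamma\) is the solution of \(P'+AP=0\) with \(P(0)=\id_F\), and \(R(x,y)=P(1)\) for the path \(\gamma(r)=y+r(x-y)\). As \(A\) is skew-symmetric, \((P^*Q)'=P^*(Q'+AQ)\) for every \(Q\in C^1([0,1],\Lin(E,F))\). Hence \(P^*P=\id_F\) and
\begin{equation}\label{eq:ftc}
\abs{Q(1)-P(1)Q(0)}\le\int_0^1\abs{Q'+AQ}\dd r.
\end{equation}

\begin{lemma}\label{lem:radial}
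For every \(a\in\Omega\), the map \(S=R(\cdot,a)\) is of class \(C^1\) on \(\Omega\), and
\[
\abs{\D_\Gamma S(z)[h]}\le\tfrac12\beta\abs{z-a}\abs h.
\]
\end{lemma}

\begin{proof}
Let \(z_r=a+r(z-a)\), and regard \(A=\Gamma(z_r)[z-a]\), \(B=\Gamma(z_r)[rh]\) and the transport \(P\) along \(r\mapsto z_r\) as functions of \((r,z)\). The form \(\Gamma\) has a \(C^1\) extension to a neighbourhood of \(\Omega\). By the differentiability of solutions with respect to parameters \cite[Ch.\ V, Thm.\ 3.1]{Hartman}, \(P\) is thus \(C^1\), and the equation \(\partial_rP+AP=0\) can be differentiated in \(z\) in the direction \(h\). For \(Q=\partial_hP+BP\) this gives
\[
\partial_rQ+AQ=(\partial_rB-\partial_hA+AB-BA)P=r\,\K_\Gamma(z_r)[z-a,h]\,P.
\]
Since \(Q=0\) at \(r=0\) and \(Q=\D_\Gamma S(z)[h]\) at \(r=1\), the bound follows from \eqref{eq:ftc}.
\end{proof}

\subsection{Embedding in a flat bundle}
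We now place the radial gauges side by side.

\begin{proposition}\label{prop:embedding}
Let \(E=F^{2^{n+1}}\). There exists \(\Psi\in C^1(\Omega,\Lin(E,F))\) such that, with \(C=C(n)\),
\begin{equation}\label{eq:Psi}
\Psi\Psi^*=\id_F\qquad\text{and}\qquad\abs{\D_\Gamma\Psi[h]}\le C\beta^{1/2}\abs h.
\end{equation}
\end{proposition}

\begin{proof}
Label the factors of \(E\) by \((\Z/2\Z)^{n+1}\), and for \(k\in\Z^{n+1}\) let \(\pi_k\colon E\to F\) be the projection on the factor \(k\bmod2\). If \(\beta=0\), the map \(\Psi=R(\cdot,a)\pi_0\), with any \(a\in\Omega\), satisfies \eqref{eq:Psi} by Lemma~\ref{lem:radial}.

If \(\beta>0\), fix \(\chi\in C^\infty_c((-1,1)^{n+1})\) with \(\sum_{k\in\Z^{n+1}}\chi(\cdot-k)^2=1\), and set \(\chi_k(z)=\chi(\beta^{1/2}z-k)\). Keep only those \(k\) for which \(\supp\chi_k\) meets \(\Omega\), choose \(a_k\in\Omega\cap\supp\chi_k\), and define
\[
\Psi=\sum_k\chi_k\,R(\cdot,a_k)\,\pi_k.
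\]
Let \(k\ne l\). If \(k\equiv l\pmod 2\), then \(\chi_k\) and \(\chi_l\) have disjoint supports; otherwise \(\pi_k\pi_l^*=0\). All the cross terms in \(\Psi\Psi^*\) therefore vanish, and \(\Psi\Psi^*=\sum_k\chi_k^2\,\id_F=\id_F\).

On \(\supp\chi_k\) we have \(\abs{z-a_k}\le2\sqrt{n+1}\,\beta^{-1/2}\), so that by Lemma~\ref{lem:radial}
\[
\abs[\big]{\D_\Gamma\bigl(\chi_kR(\cdot,a_k)\bigr)[h]}\le\bigl(\norm{\D\chi}_\infty+\sqrt{n+1}\bigr)\beta^{1/2}\abs h.
\]
Each point lies in at most \(2^{n+1}\) of the supports, and \eqref{eq:Psi} follows.
\end{proof}

\section{Traces and extensions on the half-space}\label{sec:half}

Weights cause no additional work, so we fix \(0<s<1\) and \(1\le p<+\infty\), and equip \(\Hs\) with the measure \(\mathrm d\mu=t^{(1-s)p-1}\dd x\dd t\). We set \(\lambda=\beta^{1/2}\) and
\[
\norm{U}_\Gamma=\norm{\D_\Gamma U}_{L^p(\mu)}+\lambda\norm{U}_{L^p(\mu)},
\qquad
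[u]_\Gamma=\abs{u}_{W^{s,p}_{\Gp}}+\lambda^s\norm{u}_{L^p}.
\]
For \(s=1-1/p\), the measure \(\mu\) is Lebesgue measure and these are the quantities compared in \eqref{eq:trace} and \eqref{eq:ext}. We write \(\norm V_0\) and \([v]_0\) for the same quantities, with the same \(\lambda\), for \(E\)-valued maps and the zero connection form. Constants \(C\) depend only on \(n\), \(s\) and \(p\).

\begin{lemma}\label{lem:comparison}
Let \(\Psi\) be given by Proposition~\ref{prop:embedding}. If \(U\colon\Hs\to F\) and \(V\colon\Hs\to E\) are weakly differentiable, and if \(u\colon\R^n\to F\) and \(v\colon\R^n\to E\) belong to \(L^p\), then
\begin{align}
\norm{\Psi V}_\Gamma&\le C\norm V_0,&\norm{\Psi^*U}_0&\le C\norm U_\Gamma,\label{eq:interior}\\
[\Psi v]_\Gamma&\le C[v]_0,&[\Psi^*u]_0&\le C[u]_\Gamma.\label{eq:boundary}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:Psi} we have \(\abs\Psi=\abs{\Psi^*}\le1\), which controls the terms of order zero. The product rule and the skew-symmetry of \(\Gamma[h]\) give
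\begin{align*}
\D_\Gamma(\Psi V)[h]&=\Psi\,\D V[h]+(\D_\Gamma\Psi[h])\,V,\\
\D(\Psi^*U)[h]&=\Psi^*\D_\Gamma U[h]+(\D_\Gamma\Psi[h])^*\,U,
\end{align*}
and \eqref{eq:interior} follows from \eqref{eq:Psi}.

For \(x,y\in\R^n\), write \(R=R(x,y)\) and \(\Delta=\Psi(x)-R\Psi(y)\). The corresponding identities for differences are
\begin{align*}
\Psi(x)v(x)-R\,\Psi(y)v(y)&=\Psi(x)\bigl(v(x)-v(y)\bigr)+\Delta\,v(y),\\
\Psi(x)^*u(x)-\Psi(y)^*u(y)&=\Psi(x)^*\bigl(u(x)-Ru(y)\bigr)+\Delta^*R\,u(y).
\end{align*}
Applying \eqref{eq:ftc} to \(\Psi\) along the segment from \(y\) to \(x\), we get \(\abs\Delta\le C\min\{1,\lambda\abs{x-y}\}\). Since
\begin{equation}\label{eq:kernel}
\int_{\R^n}\frac{\min\{1,\lambda\abs{x-y}\}^p}{\abs{x-y}^{n+sp}}\dd x\le C\lambda^{sp},
\end{equation}
Minkowski's inequality yields \eqref{eq:boundary}.
\end{proof}

The remaining ingredient involves no connection. It is the classical theorem of Gagliardo \cite{Gagliardo} and, with weights, of Uspenski\u\i\ \cite{Uspenskii}; see also \cite{MR}. Appendix~\ref{sec:flat} contains a proof of the exact form that we use.

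\begin{proposition}\label{prop:flat}
Let \(\lambda\ge0\). Every \(V\in C^1_c(\cHs,E)\) satisfies \([V(\cdot,0)]_0\le C\norm V_0\). There is a linear map \(\Ext_0\colon C^1_c(\R^n,E)\to C^1_c(\cHs,E)\), depending on \(\lambda\), such that \((\Ext_0v)(\cdot,0)=v\) and \(\norm{\Ext_0v}_0\le C[v]_0\).
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We combine Lemma~\ref{lem:comparison} and Proposition~\ref{prop:flat}. For (i), the map \(\Psi^*U\in C^1_c(\cHs,E)\) has boundary value \(\Psi^*u\), and thus
\[
[u]_\Gamma=[\Psi\Psi^*u]_\Gamma\le C[\Psi^*u]_0\le C'\norm{\Psi^*U}_0\le C''\norm U_\Gamma.
\]
For (ii), the map \(U=\Psi\Ext_0(\Psi^*u)\in C^1_c(\cHs,F)\) is linear in \(u\), has boundary value \(\Psi\Psi^*u=u\), and satisfies
\[
\norm U_\Gamma\le C\norm{\Ext_0(\Psi^*u)}_0\le C'[\Psi^*u]_0\le C''[u]_\Gamma.\qedhere
\]
\end{proof}

\section{Characterisation of the traces}

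\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
The classical spaces \(W^{1,p}(\Hs,E)\) and \(W^{1-1/p,p}(\R^n,E)\) are complete, and \(C^1_c(\cHs,E)\) and \(C^1_c(\R^n,E)\) are dense in them. Proposition~\ref{prop:flat} thus provides operators \(\Tr_0\) and \(\Ext_0\) between these spaces, with the same bounds and with \(\Tr_0\Ext_0=\id\). Define \(\Tr\) and \(\Ext\) by \eqref{eq:formulas}. They satisfy the stated estimates by Lemma~\ref{lem:comparison}, and they are continuous because \(\beta>0\).

Clearly \(\Tr U=U(\cdot,0)\) for \(U\in C^1_c(\cHs,F)\). Hence \(\Tr(\Psi V)=\Psi\Tr_0V\) for \(V\in C^1_c(\cHs,E)\), and by continuity for every \(V\in W^{1,p}(\Hs,E)\). The choice \(V=\Ext_0(\Psi^*u)\) gives \(\Tr\Ext u=u\). Any other continuous extension \(T\) satisfies \(T(\Psi V)=\Psi\Tr_0V\) for the same reason, and the choice \(V=\Psi^*U\) gives \(TU=\Tr U\).
\end{proof}

\begin{remark}
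Both proofs hold for all \(0<s<1\) and \(1\le p<+\infty\), which gives the weighted theorem. Indeed, \(\abs t^{(1-s)p-1}\) is a Muckenhoupt \(A_p\) weight, so the classical weighted space is complete and, by even reflection, contains \(C^1_c(\cHs,E)\) as a dense subspace \cite[\S2.1]{Turesson}.
\end{remark}

\begin{remark}
For a flat connection, the trace estimate of Theorem~\ref{thm:spaces} passes to the limit \(\beta\to0\), since \(\Tr\) does not depend on \(\beta\). For the extension, the condition \(\beta>0\) is necessary. If \(\Gamma=0\) and if a continuous \(\Ext\) satisfied \eqref{eq:ext} with \(\beta=0\), the inequality \(\norm{\Tr U}_{L^p}^p\le p\norm U_{L^p}^{p-1}\norm{\D U}_{L^p}\) would fail for \(U=\Ext(u(\cdot/\rho))\) with \(u\ne0\) and \(\rho\) large.
\end{remark}

\section{Traces and extensions on a compact manifold}\label{sec:manifold}

Let \(\M\) be a smooth compact Riemannian manifold of dimension \(n+1\) with boundary, and let \(\mathcal E\) be a Riemannian vector bundle over \(\M\) with a \(C^1\) metric connection \(K\) such that \(\norm{\K_K}_\infty\le\beta\). We now take \(1<p<+\infty\), \(s=1-1/p\) and \(\lambda=(1+\beta)^{1/2}\), and define \(\norm U_K\) and \([u]_K\) as in Section~\ref{sec:half}. As in \cite[\S6]{VSW}, the seminorm \eqref{eq:seminorm} is formed with the distance and the minimising geodesics of \(\partial\M\), over pairs of points closer than the injectivity radius.

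\begin{theorem}
Restriction of \(C^1\) sections to \(\partial\M\) extends to a linear map \(\Tr\colon W^{1,p}_K(\M,\mathcal E)\to W^{s,p}_K(\partial\M,\mathcal E)\) with a linear right inverse \(\Ext\), such that \([\Tr U]_K\le C\norm U_K\) and \(\norm{\Ext u}_K\le C[u]_K\), where \(C=C(\M,p)\).
\end{theorem}

\begin{proof}
Cover \(\M\) by the relative interiors of \(m\) closed coordinate cubes, and take smooth functions \(\eta_j\) supported in these interiors with \(\sum_j\eta_j^2=1\). Over the \(j\)th cube the bundle is isometrically trivial, and Proposition~\ref{prop:embedding} provides a map \(\Psi_j\). The bundle map \(\Psi=(\eta_1\Psi_1,\dotsc,\eta_m\Psi_m)\) from \(\M\times E^m\) to \(\mathcal E\) satisfies \(\Psi\Psi^*=\id\) and \(\abs{\D_K\Psi[h]}\le C\lambda\abs h\). The proof of Lemma~\ref{lem:comparison} applies to it: \eqref{eq:ftc} holds along every path, and \eqref{eq:kernel} holds on \(\partial\M\) because balls of radius \(r\) have measure at most \(Cr^n\). Arguing as for Theorem~\ref{thm:spaces}, we are left with \(E^m\)-valued maps and the trivial connection.

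For scalar functions and \(\lambda=1\), this case is Gagliardo's theorem on \(\M\). For \(\lambda\ge1\), fix a collar \(\partial\M\times[0,2]\) with second coordinate \(t\). If \(W\in W^{1,p}(\M)\) has trace \(w\), viewed as a function independent of \(t\), then integration in \(t\) gives
\[
\lambda\norm{W-w}_{L^p(\{t<2/\lambda\})}\le C\norm{\D W}_{L^p},
\qquad
\lambda\norm w_{L^p(\{t<2/\lambda\})}\simeq\lambda^s\norm w_{L^p(\partial\M)}.
\]
This yields the trace estimate. It also yields the extension estimate for \(\theta(\lambda t)W\), where \(W\) is Gagliardo's extension of \(w\) and \(\theta\in C^\infty_c([0,2))\) equals \(1\) on \([0,1]\). Finally, we apply the scalar estimates to the component of a vector-valued map along a unit vector, and average their \(p\)th powers over the unit sphere. The resulting constants do not depend on the dimension of the fibre.
\end{proof}

\appendix
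\section{The classical estimates}\label{sec:flat}

The argument below is the usual one, apart from the last paragraph, which only serves to keep supports compact when \(\lambda=0\).

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Let \(\mathrm d\nu=t^{(1-s)p-1}\dd t\), so that \(\nu((0,\rho))^{1/p}=c\rho^{1-s}\) with \(c=c(s,p)>0\).

For the trace, set \(v=V(\cdot,0)\), \(g(t)=\norm{\D V(\cdot,t)}_{L^p}\) and \(G(t)=\int_0^1g(\tau t)\dd\tau\). Minkowski's inequality gives \(\norm{V(\cdot,t)-v}_{L^p}\le tG(t)\), as well as Hardy's inequality \(\norm G_{L^p(\nu)}\le s^{-1}\norm g_{L^p(\nu)}\). Passing through the height \(\abs h\), we find
\[
\norm{v(\cdot+h)-v}_{L^p}\le\abs h\bigl(2G(\abs h)+g(\abs h)\bigr),
\]
and polar coordinates give \(\abs v_{W^{s,p}}\le C\norm g_{L^p(\nu)}=C\norm{\D V}_{L^p(\mu)}\). If \(\lambda>0\), then \(\lambda\norm v_{L^p}\le\lambda\norm{V(\cdot,t)}_{L^p}+G(t)\) for \(0<t<1/\lambda\). Taking the \(L^p(\nu)\) norm on this interval yields \(\lambda^s\norm v_{L^p}\le C\norm V_0\).

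For the extension, take smooth probability densities \(\varphi_1\) and \(\varphi_2\) supported in \(B(0,\frac14)\) and \(B(2e_1,\frac14)\) respectively. The averages \(V_j(x,t)=\int_{\R^n}\varphi_j(h)v(x+th)\dd h\) are \(C^1\) on \(\cHs\), with \(V_j(\cdot,0)=v\) and \(\norm{V_j(\cdot,t)}_{L^p}\le\norm v_{L^p}\). The derivatives of the kernel \(t^{-n}\varphi_j((y-x)/t)\) in \((x,t)\) are bounded by \(Ct^{-n-1}\) and have zero integral in \(y\). By H\"older's inequality,
\begin{equation}\label{eq:average}
\abs{\D V_j(x,t)}^p+\frac{\abs{V_j(x,t)-v(x)}^p}{t^p}\le\frac C{t^{n+p}}\int_{B(x,3t)}\abs{v(y)-v(x)}^p\dd y.
\end{equation}
Integrating first over \(t>\abs{x-y}/3\), we see that the \(\mu\)-integral of the right-hand side is at most \(C\abs v_{W^{s,p}}^p\). Let \(\theta\in C^\infty_c([0,2))\) equal \(1\) on \([0,1]\). If \(\lambda>0\), we take \(\Ext_0v=\theta(\lambda t)V_1\). The terms of \(\norm{\Ext_0v}_0\) not controlled by \eqref{eq:average} are at most \(C\lambda\,\nu((0,2/\lambda))^{1/p}\norm v_{L^p}=C'\lambda^s\norm v_{L^p}\).

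If \(\lambda=0\), we take \(\Ext_0v=\eta V_1+(1-\eta)V_2\) with \(\eta(x,t)=\theta\bigl(t/\sqrt{1+\abs x^2}\bigr)\). As \(\abs{\D\eta}\le C/t\), the estimate follows from \eqref{eq:average}. Suppose that \(\supp v\subset B(0,\rho)\). Where \(\eta V_1\ne0\), we have \(t\le2+2\abs x\) and \(\abs x\le\rho+t/4\). Where \((1-\eta)V_2\ne0\), we have \(\abs x\le t\) and \(7t/4\le\rho+\abs x\). Both regions are bounded, so \(\Ext_0v\) has compact support.
\end{proof}

\end{document}
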